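# An Exact Finite Moment Closure for Wigner Eigenfunctions in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the Hermite moment system of the Wigner eigenvalue problem is closed exactly, at finite order and in any dimension. First, the truncated equations of Zhan, Cai and Hu are supplemented by one constraint: a matrix formed from the coefficient functions must be positive semidefinite at each point. Then the Dirichlet problem with an analytic potential in a convex analytic domain is considered. We prove that, for truncation orders $M\ge C\sqrt{1+\Lambda}$, the solutions with energy in $[-\Lambda,\Lambda]$ are precisely the coefficient functions of mixtures of Schrödinger eigenstates. As consequences, i) all higher coefficients are reconstructed by a local formula, and ii) each excited energy is the value of a convex program. Explicit examples show that the order $\sqrt\Lambda$ is optimal, and that without the constraint every real energy is a spurious eigenvalue.

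## 1. Introduction

The eigenstates of a quantum system determine its spectrum and supply initial data for dynamical simulations. In the Wigner formalism [1], they are functions on phase space characterized by the star-genvalue equation [2]. Pure and mixed states are then treated alike, but the number of variables is doubled. Moment methods [3] remove the momentum variable by retaining finitely many Hermite coefficients, at the cost of a closure problem.

For eigenstates, this approach was developed by Zhan, Cai and Hu [4]. They related Schrödinger eigenfunctions to the solutions of two equations for the full Wigner function: the stationary Wigner equation and an eigenvalue problem. In one dimension, they closed the truncated system on a bounded interval by integrating the stationary equation, and observed convergence numerically. Their correspondence theorem does not apply to the truncated system, and the reconstruction of coefficients in three dimensions was left open. The later method of Hu, Li and Zhan [5] reaches three dimensions by discretizing the whole phase space.

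Positivity of moments is the basis of the eigenvalue moment method [6] and of the quantum mechanical bootstrap [7, 8], which retain finitely many scalar moments. For a class of polynomial potentials on the whole space, Zhou and Keren [9] proved that the bootstrap converges, without a rate. They also showed that it can be inexact at every finite order, and spurious solutions in three dimensions are constructed in [10]. Pointwise inequalities with function coefficients give sharp bounds for the principal eigenvalue [11], and in one dimension Crum's factorization [12] reaches the excited states. To our knowledge, no general finite-order exactness theorem is available for excited states in several dimensions.

In this paper, the correspondence of [4] is established for the truncated system on a bounded computational domain in any dimension. More specifically, after a pointwise positivity constraint is added, $O(\sqrt\Lambda)$ orders of coefficient functions describe all stationary states up to energy $\Lambda$ with no closure error. The bound does not involve multiplicities or spectral gaps, and its growth in $\Lambda$ cannot be improved. There is no conflict with [9], since our unknowns remain functions of position.

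Several ideas in the proof have earlier sources. Lempert and Szőke [13] integrated analytic flat Hilbert fields given to infinite order, and we need a quantitative finite-order substitute for this. Measuring the error on operators that annihilate the low eigenfunctions is modelled on Ozawa's use of the augmentation ideal [14]. The derivative estimate follows the methods of Morrey and Nirenberg [15] and Nelson [16], and the continuation procedure is Henrici's [17]. The scale $e^{C\sqrt\Lambda}$ is familiar from estimates for sums of eigenfunctions [18].

The paper proceeds as follows. Section 2 introduces the moment equations. The truncated eigenvalue problem and the main theorem are stated in Section 3, and the theorem is proved in Section 4. Reconstruction is discussed in Section 5, three examples are given in Section 6, and Section 7 concludes. Three auxiliary lemmas are proved in the appendices.

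Atomic units are used throughout. The letter $C$ denotes constants that depend only on the domain and the potential, and may change from line to line.

## 2. Wigner function and Hermite expansion

Let $\Omega\subset\mathbb R^D$ be a bounded convex domain. We assume that there is a function $\theta$, real analytic near $\overline\Omega$, with $\theta>0$ in $\Omega$, and with $\theta=0$, $\nabla\theta\ne0$ on $\partial\Omega$. Balls, ellipsoids and the interval used in [4] are examples. Let $V$ be real analytic near $\overline\Omega$, and let $H=-\frac12\Delta+V$ with the Dirichlet condition. The eigenfunctions of $H$ belong to $C^\infty(\overline\Omega)$.

A *mixture of eigenstates* is a finite sum
$$
\rho(u,v)=\sum_jP_j\psi_j(u)\overline{\psi_j(v)},\qquad P_j>0,\quad\sum_jP_j=1,\tag{2.1}
$$
where the $\psi_j$ are orthonormal eigenfunctions. Its Wigner function is
$$
f(x,p)=(2\pi)^{-D}\int\rho\left(x+\tfrac y2,x-\tfrac y2\right)e^{-ip\cdot y}\,dy.
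$$

### 2.1. Coefficient functions

The expansion used in [4] is $f=(2\pi)^{-D/2}e^{-|p|^2/2}\sum_\alpha f_\alpha(x)\mathrm{He}_\alpha(p)$. After a Fourier transform in $p$, it becomes the Taylor expansion
$$
\rho\left(x+\tfrac y2,x-\tfrac y2\right)\sim e^{-|y|^2/2}\sum_\alpha f_\alpha(x)(iy)^\alpha\qquad\text{at }y=0.\tag{2.2}
$$
We take (2.2) as the definition of the coefficient functions, so that no decay in $p$ is required.

Fix an even order $M=2m$. The unknown is a family $\mathbf f=(f_\alpha)_{|\alpha|\le M}$ of real functions in $C^{M+1}(\overline\Omega)$. Coefficients with a negative index are zero. For $|\alpha|\le M-2$, set
$$
(\mathcal S\mathbf f)_\alpha=\sum_j\big((\alpha_j+1)\partial_jf_{\alpha+e_j}+\partial_jf_{\alpha-e_j}\big)+\sum_{\substack{\lambda\le\alpha\\|\lambda|\text{ odd}}}\frac{\partial^\lambda V}{\lambda!(2i)^{|\lambda|-1}}f_{\alpha-\lambda},
$$
$$
(\mathcal E\mathbf f)_\alpha=-\frac18\Delta f_\alpha+\frac12\sum_j\big((\alpha_j+2)(\alpha_j+1)f_{\alpha+2e_j}+(2\alpha_j+1)f_\alpha+f_{\alpha-2e_j}\big)+\sum_{\substack{\lambda\le\alpha\\|\lambda|\text{ even}}}\frac{\partial^\lambda V}{\lambda!(2i)^{|\lambda|}}f_{\alpha-\lambda}.
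$$
The stationary equation and the eigenvalue problem of [4] are
$$
(\mathcal S\mathbf f)_\alpha=0,\qquad(\mathcal E\mathbf f)_\alpha=Ef_\alpha,\qquad|\alpha|\le M-2.\tag{2.3}
$$

Let $F[\mathbf f](x,y)$ be the right side of (2.2), summed over the available indices, and put $u=x+y/2$, $v=x-y/2$. Write $H_u,H_v$ for $H$ acting in $u,v$. Since $\Delta_u-\Delta_v=2\nabla_x\cdot\nabla_y$ and $\Delta_u+\Delta_v=\frac12\Delta_x+2\Delta_y$, a comparison of powers of $y$ gives
$$
(H_u-H_v)F[\mathbf f]=-iF[\mathcal S\mathbf f],\qquad\tfrac12(H_u+H_v)F[\mathbf f]=F[\mathcal E\mathbf f],\tag{2.4}
$$
modulo terms of degree at least $M-1$ in $y$.

### 2.2. Moment matrix

For $|\alpha|+|\beta|\le M$, define
$$
G_{\alpha\beta}=\left(\tfrac12\partial_x+\partial_y\right)^\alpha\left(\tfrac12\partial_x-\partial_y\right)^\beta F[\mathbf f]\Big|_{y=0},\qquad\mathbf G_k[\mathbf f]=(G_{\alpha\beta})_{|\alpha|,|\beta|\le k}.
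$$
Thus $G_{\alpha\beta}$ is $\partial_u^\alpha\partial_v^\beta F$ on the diagonal. The matrix $\mathbf G_k[\mathbf f]$ is Hermitian. It depends linearly and locally on the $f_\alpha$ with $|\alpha|\le2k$, and $G_{00}=f_0$. Since $\partial_x=\partial_u+\partial_v$,
$$
\partial_jG_{\alpha\beta}=G_{\alpha+e_j,\beta}+G_{\alpha,\beta+e_j}.\tag{2.5}
$$
Conversely, $\mathbf G_k[\mathbf f]$ determines all $f_\alpha$ with $|\alpha|\le2k$. Indeed, (2.5) yields every $G_{\alpha\beta}$ with $|\alpha|+|\beta|\le2k$, and $\partial_y=(\partial_u-\partial_v)/2$.

For a mixture (2.1), $G_{\alpha\beta}=\sum_jP_j\partial^\alpha\psi_j\overline{\partial^\beta\psi_j}$. Hence $\mathbf G_m[\mathbf f]$ is positive semidefinite, although the Wigner function itself may change sign.

## 3. Truncated eigenvalue problem

For an energy window $[E_-,E_+]$, consider the following problem, in which (3.1a)–(3.1c) hold at every point of $\overline\Omega$:
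$$
(\mathcal S\mathbf f)_\alpha=0,\qquad|\alpha|\le M-2,\tag{3.1a}
$$
$$
E_-\mathbf G_{m-1}[\mathbf f]\preceq\mathbf G_{m-1}[\mathcal E\mathbf f]\preceq E_+\mathbf G_{m-1}[\mathbf f],\tag{3.1b}
$$
$$
\mathbf G_m[\mathbf f]\succeq0,\tag{3.1c}
$$
$$
f_0=0\text{ on }\partial\Omega,\qquad\int_\Omega f_0\,dx=1.\tag{3.1d}
$$
Its solutions form a convex set. Condition (3.1b) is a localizing constraint of the kind used in [19]. When $E_-=E_+=E$, conditions (3.1a) and (3.1b) are exactly (2.3), so the only addition to the equations of [4] is (3.1c).

Some notation is needed to express (3.1) in operator form. Let $\mathcal D_k$ be the space of differential operators of order at most $k$ with coefficients in $C^\infty(\overline\Omega;\mathbb C)$. Products of operators, such as $\partial_jA$ and $AH$, are compositions. For $A=\sum a_\alpha\partial^\alpha$ and $B=\sum b_\beta\partial^\beta$ of total order at most $M$, put
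$$
\langle A,B\rangle=\sum_{\alpha,\beta}a_\alpha\overline{b_\beta}\,G_{\alpha\beta}.
$$
By (3.1c), $|A|=\langle A,A\rangle^{1/2}$ is a seminorm on $\mathcal D_m$ at each point. Its $L^2(\Omega)$ norm is written $\|A\|$.

Let $\theta_i=\partial_i\theta$, and let $\mathcal Y$ consist of the vector fields
$$
Y_j=\theta\partial_j,\qquad Y_{ij}=\theta_i\partial_j-\theta_j\partial_i.
$$
All of them are tangent to $\partial\Omega$. Finally, put
$$
\Lambda=\max(|E_-|,|E_+|),\qquad\mu=\big(1+\Lambda+\sup\nolimits_\Omega|V|\big)^{1/2}.
$$

**Lemma 3.1.** *Every solution of (3.1) has the following properties.*

1. *If $A,B$ have total order less than $M$, then $\partial_j\langle A,B\rangle=\langle\partial_jA,B\rangle+\langle A,\partial_jB\rangle$.*
2. *For $A,B\in\mathcal D_{m-1}$,*
$$
\langle AH,B\rangle=\langle A,BH\rangle,\qquad E_-|A|^2\le\langle AH,A\rangle\le E_+|A|^2,\qquad|\langle AH,B\rangle|\le\mu^2|A||B|.
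$$
*In particular, $|AH|\le\mu^2|A|$ for $A\in\mathcal D_{m-3}$.*
3. *If $T$ is a product of at most $m-1$ fields in $\mathcal Y$, including $T=1$, then $|T|=0$ on $\partial\Omega$.*

*Proof.* The first property is (2.5).

By (2.4) and (3.1a), the form $\langle AH,B\rangle$ on $\mathcal D_{m-1}$ is Hermitian with matrix $\mathbf G_{m-1}[\mathcal E\mathbf f]$. The inequalities in 2 follow from (3.1b), polarization, and finally the choice $B=AH$.

For 3, start from $|1|^2=f_0$. Suppose that $T$ has at most $m-2$ factors and that $|T|=0$ on $\partial\Omega$. Then $\langle T,YT\rangle=0$ there for $Y\in\mathcal Y$. Since $Y$ is tangential, we have on $\partial\Omega$
$$
0=Y\langle T,YT\rangle=|YT|^2+\langle T,YYT\rangle=|YT|^2.\qquad\square
$$

The main result is the following correspondence.

**Theorem 3.1.** *There is a constant $C_0=C_0(\Omega,V)$ with the following property. If $M$ is even and*
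$$
M\ge C_0\sqrt{1+\Lambda},\tag{3.2}
$$
*then $\mathbf f$ solves (3.1) if and only if it consists of the coefficient functions of a mixture of eigenstates whose eigenvalues lie in $[E_-,E_+]$. The density matrix is uniquely determined by $\mathbf f$.*

In particular, under (3.2), the system (2.3), (3.1c), (3.1d) is solvable exactly when $E$ is an eigenvalue of $H$. All retained coefficients are then exact, including those of top order.

## 4. Correspondence with Schrödinger eigenfunctions

A solution of (3.1) is not known beforehand to come from any wave function, so standard elliptic theory cannot be applied to it. We use the three lemmas below instead. They will show that the defect of a solution, relative to the low eigenfunctions, is at most $e^{C\mu-cM}$ times itself for some $c>0$.

### 4.1. Derivative estimate and continuation

**Lemma 4.1.** *Let $\mu\ge1$. Let $(\cdot,\cdot)_*$ be a form on $\mathcal D_q$, defined as above by a positive semidefinite matrix with entries in $C^1(\overline\Omega)$. Suppose that*

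- *(a) $|\partial_j(A,B)_*-(\partial_jA,B)_*-(A,\partial_jB)_*|\le|A|_*|B|_*$ for $A,B\in\mathcal D_{q-1}$;*
- *(b) $|AH|_*\le3\mu^2|A|_*$ for $A\in\mathcal D_{q-2}$;*
- *(c) $|T|_*=0$ on $\partial\Omega$ for each product $T$ of at most $q$ fields in $\mathcal Y$, including $T=1$.*

*Then, with $\sigma_1$ depending only on $\Omega$ and $V$,*
$$
\sup_{\overline\Omega}|\partial^\alpha|_*\le Ce^\mu\sigma_1^{|\alpha|}|\alpha|!\,\|1\|_*,\qquad|\alpha|\le q-D-1.
$$

**Lemma 4.2.** *For each $\sigma\ge1$ there are $C_\sigma,\kappa>0$ with the following property. For every $n\ge1$ there are real numbers $c_k$, vanishing for $k>n$, such that*
$$
\Big|\sum_{k\ge0}c_{k+i}\frac{w^{(k)}(0)}{k!}-w(1)\Big|\le C_\sigma e^{-\kappa n},\qquad i=0,1,2,
$$
*whenever $w\in C^{n+1}([0,1])$ takes values in a Hilbert space and $|w^{(k)}|\le\sigma^kk!$ for $k\le n+1$.*

For fixed $x,z\in\overline\Omega$, write $x_t=x+t(z-x)$, and let $X$ be the constant vector field $(z-x)\cdot\nabla$. Along such a segment, the moment matrix can always be realized by vector functions.

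**Lemma 4.3.** *Let $\mathbf f$ satisfy (3.1c). There are continuous functions $\xi_\alpha$, $|\alpha|\le m-1$, from $[0,1]$ into a finite-dimensional Hilbert space, such that the functions $\xi_A(t)=\sum_\alpha a_\alpha(x_t)\xi_\alpha(t)$ satisfy*
$$
(\xi_A(t),\xi_B(t))=\langle A,B\rangle(x_t)\quad(A,B\in\mathcal D_{m-1}),\qquad\xi_A'=\xi_{XA}\quad(A\in\mathcal D_{m-2}).
$$

Lemma 4.1 is proved in Appendix A, and the other two in Appendix B.

### 4.2. Proof of Theorem 3.1

For a mixture, $\langle A,B\rangle=\sum_jP_jA\psi_j\overline{B\psi_j}$, and (3.1) follows from (2.4). Conversely, let $\mathbf f$ solve (3.1), and put $n=m-D-5$. By taking $C_0$ large, we may assume that $n/\mu$ exceeds any prescribed constant. The letter $K$ denotes changing quantities bounded by $e^{C\mu}$, independently of $n$ and $\mathbf f$.

Let $\Phi=(\phi_1,\dots,\phi_d)$ be a real orthonormal system of eigenfunctions spanning the spectral subspace for $(-\infty,2\mu^2]$. Let $E_a$ be their eigenvalues, and let $\Pi$ be the projection onto their span. Then $|E_a|\le2\mu^2$, and comparison with an enclosing cube gives $d\le C\mu^D$. If $d=0$, the sums over $a$ below are empty. Lemma 4.1, applied to the form $\sum_aA\phi_a\overline{B\phi_a}$, gives
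$$
|\partial^\alpha\Phi|\le K\sigma_1^{|\alpha|}|\alpha|!\qquad\text{for all }\alpha.\tag{4.1}
$$

Let $\mathcal A=\{\partial^\beta:|\beta|\le2\}\cup\{H\}$. By the multinomial formula and the analyticity of $V$, there is $\sigma=\sigma(\Omega,V)\ge1$ such that, for all $x,z$, all $k$ and all $A\in\mathcal A$,
$$
X^kA=\sum_{|\alpha|\le k+2}s_\alpha\partial^\alpha,\qquad\sum_\alpha|s_\alpha|\sigma_1^{|\alpha|}|\alpha|!\le C\sigma^kk!\quad\text{on }\overline\Omega.\tag{4.2}
$$
Take $\kappa$ and $c_k$ from Lemma 4.2 for this $\sigma$ and $n$. Note that $\kappa$ does not depend on $\mu$.

**Step 1: a dual basis of differential operators.** Define operators in $x$, with parameter $z$, by
$$
Q_i(z)=\sum_\alpha c_{|\alpha|+i}\frac{(z-x)^\alpha}{\alpha!}\partial^\alpha\in\mathcal D_n,\qquad i=0,1,2.
$$
Direct differentiation gives
$$
\partial_jQ_0(z)=\big(Q_0(z)-Q_1(z)\big)\partial_j,\qquad\frac{\partial^\beta Q_0}{\partial z^\beta}=Q_{|\beta|}(z)\partial^\beta\quad(|\beta|\le2).\tag{4.3}
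$$
Set
$$
\widetilde L_a=\int_\Omega\phi_a(z)Q_0(z)\,dz,\qquad N_{ab}(x)=(\widetilde L_a\phi_b)(x).
$$
By (4.1) and (4.2), Lemma 4.2 applies to a multiple of $\Phi(x_t)$, and it gives $|(Q_0(z)\Phi)(x)-\Phi(z)|\le Ke^{-\kappa n}$. By Bessel's inequality, the matrix $N-I$ has norm at most $Ke^{-\kappa n}\le\frac12$. Hence the operators $L_a=\sum_b(N^{-1})_{ab}\widetilde L_b$ belong to $\mathcal D_n$ and satisfy
$$
L_a\phi_b=\delta_{ab}\quad\text{on }\overline\Omega.\tag{4.4}
$$

**Step 2: the defect.** Define
$$
\mathcal RA=A-\sum_a(A\phi_a)L_a.
$$
This map commutes with left multiplication by functions, and $\mathcal RL_a=\mathcal R\widetilde L_a=0$. It fixes every operator that annihilates $\Phi$. By (4.4), both $\partial_jL_a$ and $L_a(H-E_a)$ annihilate $\Phi$. Therefore
$$
\partial_jL_a=\sum_b(N^{-1})_{ab}\mathcal R(\partial_j\widetilde L_b),\qquad L_a(H-E_a)=\sum_b(N^{-1})_{ab}\mathcal R(\widetilde L_bH).\tag{4.5}
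$$
The definition of $\mathcal R$ also gives
$$
\mathcal R(\partial_jA)=\partial_j(\mathcal RA)+\sum_a(A\phi_a)\partial_jL_a,\qquad\mathcal R(AH)=(\mathcal RA)H+\sum_a(A\phi_a)L_a(H-E_a).\tag{4.6}
$$

We measure the defect of $\mathbf f$ by the finite number $\varepsilon=\|\mathcal R1\|+\delta_1+\delta_2$, where
$$
\delta_1^2=\sup_{\overline\Omega}\sum_{a,j}|\partial_jL_a|^2,\qquad\delta_2^2=\sup_{\overline\Omega}\sum_a|L_a(H-E_a)|^2.
$$
On $\mathcal D_{m-1}$, consider the form
$$
(A,B)_*=\langle\mathcal RA,\mathcal RB\rangle+\varepsilon^2\sum_aA\phi_a\overline{B\phi_a}.
$$
It satisfies the hypotheses of Lemma 4.1 with $q=m-1$, by Lemma 3.1 and (4.6):

- The error in (a) is at most $\varepsilon|A\Phi||\mathcal RB|+\varepsilon|\mathcal RA||B\Phi|\le|A|_*|B|_*$.
- For (b), $|AH|_*^2\le(\mu^2|\mathcal RA|+\varepsilon|A\Phi|)^2+4\mu^4\varepsilon^2|A\Phi|^2\le6\mu^4|A|_*^2$.
- For (c), $T\Phi=0$ on $\partial\Omega$, so $\mathcal RT$ and $T$ have the same coefficients there.

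Since $\|1\|_*^2\le(1+d)\varepsilon^2$, we obtain
$$
|\mathcal R\partial^\alpha|\le K\varepsilon\,\sigma_1^{|\alpha|}|\alpha|!,\qquad|\alpha|\le n+3.\tag{4.7}
$$
The essential point is that this bound is proportional to $\varepsilon$.

**Step 3: continuation of the defect.** Put $\eta=e^{-\kappa n}\varepsilon$. Fix $x,z\in\overline\Omega$, take $\xi$ from Lemma 4.3, and let
$$
w_A(t)=\xi_A(t)-\sum_a(A\phi_a)(x_t)\,\xi_{L_a}(0).
$$
Then $w_A'=w_{XA}$ and $w_A(0)=\xi_{\mathcal RA}(0)$. Moreover,
$$
w_A(t)-\xi_{\mathcal RA}(t)=\sum_a(A\phi_a)(x_t)\int_0^t\xi_{XL_a}(s)\,ds,
$$
so that
$$
|w_A(t)-\xi_{\mathcal RA}(t)|\le C\delta_1|A\Phi|(x_t).\tag{4.8}
$$
By (4.1), (4.2), (4.7) and (4.8), we have $|w_A^{(k)}|\le K\varepsilon\sigma^kk!$ for $A\in\mathcal A$ and $k\le n+1$. At the point $x$, the operators $\sum_kc_{k+i}X^kA/k!$ and $Q_i(z)A$ have the same coefficients. Lemma 4.2 therefore yields
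$$
\big|\xi_{\mathcal R(Q_i(z)A)}(0)-w_A(1)\big|\le K\eta,\qquad A\in\mathcal A,\quad i=0,1,2.\tag{4.9}
$$

Take $A=\partial_j$ and subtract the cases $i=0$ and $i=1$. By (4.3), this gives $|\mathcal R(\partial_jQ_0(z))|(x)\le K\eta$ for all $x,z$. Integrating against $\phi_a(z)$, and using Bessel's inequality and (4.5), we find
$$
\delta_1\le K\eta.\tag{4.10}
$$

**Step 4: the spectral estimate.** Fix $x$. Let $\mathfrak h_x$ be the finite-dimensional Hilbert space obtained from $\mathcal D_{m-1}$ and $\langle\cdot,\cdot\rangle(x)$ by factoring out null vectors. Write $[A]$ for the class of $A$. Define the $\mathfrak h_x$-valued polynomial
$$
\Psi(z)=[\mathcal RQ_0(z)].
$$
Since $\int\phi_a\Psi\,dz=[\mathcal R\widetilde L_a]=0$, we have $\Pi\Psi=0$.

Write $H=\sum_{|\beta|\le2}h_\beta\partial^\beta$. By (4.3),
$$
(H\Psi)(z)=\sum_\beta h_\beta(z)\big[\mathcal R(Q_{|\beta|}(z)\partial^\beta)\big].
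$$
For each $z$, the map $[A]\mapsto\xi_A(0)$ is an isometry. By (4.9), it sends $\Psi(z)$ to within $K\eta$ of $w_1(1)$. It sends both $(H\Psi)(z)$ and $[\mathcal R(Q_0(z)H)]$ to within $K\eta$ of $w_H(1)=\sum_\beta h_\beta(z)w_{\partial^\beta}(1)$. Together with (4.8) and (4.10), this gives
$$
\big||\Psi(z)|-|\mathcal R1|(z)\big|\le K\eta,\qquad|(H\Psi)(z)|\le|\mathcal RH|(z)+K\eta,\tag{4.11}
$$
$$
\big|(H\Psi)(z)-[\mathcal R(Q_0(z)H)]\big|\le K\eta.\tag{4.12}
$$

On $\partial\Omega$ we have $|\mathcal R1|=0$, and hence $|\Psi|\le K\eta$. Let $\chi$ be the harmonic function with the boundary values of $\Psi$. The maximum principle gives $|\chi|\le K\eta$, and $H\chi=V\chi$. Thus $\Psi_0=\Psi-\chi$ lies in the domain of the Dirichlet operator, and in $L^2(\Omega;\mathfrak h_x)$,
$$
\|\Psi_0-\Psi\|+\|H\Psi_0-H\Psi\|+\|\Pi\Psi_0\|\le K\eta.\tag{4.13}
$$
Since $\|\Pi H\Psi_0\|\le2\mu^2\|\Pi\Psi_0\|$, it follows that $\|\Pi H\Psi\|\le K\eta$. By (4.12) and Bessel's inequality,
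$$
\sum_a|\mathcal R(\widetilde L_aH)|^2(x)\le(K\eta)^2.
$$
The point $x$ was arbitrary, so (4.5) gives $\delta_2\le K\eta$.

Now (4.6) with $A=1$ and Lemma 3.1 give $|\mathcal RH|\le\mu^2|\mathcal R1|+K\eta$. On the range of $I-\Pi$, the spectrum of $H$ lies above $2\mu^2$. Using (4.11) and (4.13), we obtain
$$
2\mu^2\|\mathcal R1\|-K\eta\le2\mu^2\|(I-\Pi)\Psi_0\|\le\|H\Psi_0\|\le\mu^2\|\mathcal R1\|+K\eta.
$$
Hence $\|\mathcal R1\|\le K\eta$. Adding the three estimates gives
$$
\varepsilon\le e^{C\mu-\kappa n}\varepsilon.
$$
For $C_0$ sufficiently large, this forces $\varepsilon=0$.

**Step 5: identification of the state.** Call $A$ *null* if $|A|=0$ on $\overline\Omega$. We have shown that $\mathcal R1$, $\partial_jL_a$ and $L_a(H-E_a)$ are null.

If $A\in\mathcal D_{m-1}$ is null, then so is each $\partial_jA$. Indeed, $\Delta A+2AH\in\mathcal D_m$, so $\langle\Delta A,A\rangle=0$ by Lemma 3.1 and the Cauchy–Schwarz inequality. Consequently,
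$$
0=\Delta|A|^2=2\sum_j|\partial_jA|^2.
$$
By (4.6) and induction, $\mathcal R\partial^\alpha$ is null for all $|\alpha|\le m$.

The functions $p_{ab}=\langle L_a,L_b\rangle$ have zero gradient and are therefore constant. It follows that
$$
G_{\alpha\beta}=\sum_{a,b}p_{ab}\,\partial^\alpha\phi_a\,\partial^\beta\phi_b,\qquad|\alpha|,|\beta|\le m.
$$
By Section 2.2, $\mathbf f$ consists of the coefficient functions of $\rho(u,v)=\sum p_{ab}\phi_a(u)\phi_b(v)$. The matrix $(p_{ab})$ is positive semidefinite, and it has trace one by (3.1d).

Finally, $\langle L_aH,L_b\rangle=E_ap_{ab}$, so Lemma 3.1 gives
$$
(E_a-E_b)p_{ab}=0,\qquad E_-p_{aa}\le E_ap_{aa}\le E_+p_{aa}.
$$
Diagonalizing $(p_{ab})$ in each eigenspace produces a mixture with eigenvalues in $[E_-,E_+]$. By (4.4), any such mixture representing $\mathbf f$ has matrix $(\langle L_a,L_b\rangle)$ in the basis $\Phi$, which proves uniqueness. $\square$

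**Remark 4.1.** Convexity is used only to join points by segments. The theorem remains true if $\overline\Omega$ is the image of a compact convex set under an analytic diffeomorphism defined near that set. Indeed, Lemma 4.1 does not use convexity, and its conclusion is preserved by an analytic change of variables, with a different $\sigma_1$. The segments and the operators $Q_i$ can then be taken in the new variables, in which $H$ still has analytic coefficients. By the Riemann mapping theorem and Schwarz reflection, this covers all bounded simply connected planar domains with analytic boundary.

## 5. Reconstruction and excited states

The omitted coefficients can be recovered without computing any eigenfunction. The formula is a pointwise version of the flat extension of Curto and Fialkow [20].

**Theorem 5.1.** *Assume (3.2). Let $\mathbf f$ solve (3.1), and let $\rho$ be its density matrix. Define $G_{\alpha\beta}=\partial_u^\alpha\partial_v^\beta\rho(x,x)$ for all $\alpha,\beta$, and let $\mathbf g_\alpha$ be the row vector $(G_{\alpha\gamma})_{|\gamma|\le m-1}$. Then at every point of $\overline\Omega$,*
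$$
\operatorname{rank}\mathbf G_{m-1}=\operatorname{rank}\rho,\qquad G_{\alpha\beta}=\mathbf g_\alpha\mathbf G_{m-1}^{+}\mathbf g_\beta^*,\tag{5.1}
$$
*where $+$ denotes the Moore–Penrose inverse. These identities determine all $f_\alpha$ with $|\alpha|>M$ recursively.*

*Proof.* Let $\mathbf r_\alpha$ be the row vector $(\sqrt{P_j}\,\partial^\alpha\psi_j(x))_j$, and let $\mathbf J$ have the rows $\mathbf r_\gamma$, $|\gamma|\le m-1$. By (4.4), a linear combination of the $\phi_a$ is zero if its derivatives up to order $n$ vanish at one point. Hence $\mathbf J$ has full column rank, and $\mathbf J^*(\mathbf J\mathbf J^*)^+\mathbf J=I$. Now (5.1) follows from
$$
\mathbf G_{m-1}=\mathbf J\mathbf J^*,\qquad\mathbf g_\alpha=\mathbf r_\alpha\mathbf J^*,\qquad G_{\alpha\beta}=\mathbf r_\alpha\mathbf r_\beta^*.
$$

For $k>M$, take $|\alpha|=\lceil k/2\rceil$ and $|\beta|=\lfloor k/2\rfloor$. The formula for $G_{\alpha\beta}$ then involves only entries of total order less than $k$. The remaining entries of order $k$ follow from (2.5), and the coefficients of order $k$ follow from (2.2). $\square$

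**Corollary 5.1.** *Assume (3.2). Problem (3.1) is solvable if and only if $[E_-,E_+]$ contains an eigenvalue. In that case, the convex program*
$$
\min\Big\{\int_\Omega(\mathcal E\mathbf f)_0\,dx:\ \mathbf f\text{ solves (3.1)}\Big\}
$$
*has as its value the smallest eigenvalue in the window. Its minimizers are the coefficient functions of the mixtures in that eigenspace.*

*Proof.* For a mixture, (2.4) shows that the objective is the average of the eigenvalues of the $\psi_j$ with weights $P_j$. Apply Theorem 3.1. $\square$

Thus an excited state is selected by the window alone, with no orthogonalization against lower states.

## 6. Examples

The following examples show the roles of positivity, of the truncation order and of the topology. In all of them $V=0$ and $D\ge2$. In the first two, $\Omega$ is the ball of radius $r_0$ about the origin.

### 6.1. The linear equations alone

No finite set of linear homogeneous boundary conditions on the derivatives of $\mathbf f$ can replace (3.1c).

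**Proposition 6.1.** *For every real $E$ and all $M,k$, the system (2.3) has a smooth solution with $f_0\not\equiv0$ whose components vanish on $\partial\Omega$ together with their derivatives up to order $k$.*

*Proof.* For $\ell\ge0$, let $\{y_{\ell i}\}_i$ be a basis of the real homogeneous harmonic polynomials of degree $\ell$, orthonormal on the unit sphere. Let $g_\ell$ be the even entire solution of
$$
g''+\frac{2\ell+D-1}{r}g'+2Eg=0,\qquad g(0)=1.
$$
The kernel
$$
\rho_\ell(u,v)=g_\ell(|u|)g_\ell(|v|)\sum_iy_{\ell i}(u)y_{\ell i}(v)
$$
is rotation invariant and satisfies $H_u\rho_\ell=H_v\rho_\ell=E\rho_\ell$. The densities $\rho_\ell(x,x)$ vanish to exact order $2\ell$ at the origin, so they are linearly independent.

Fix $x_0\in\partial\Omega$. The vanishing of all derivatives up to order $M+k$ at $(x_0,x_0)$ imposes finitely many linear conditions. Some nontrivial finite real combination of the $\rho_\ell$ therefore satisfies them, and by rotation invariance it does so at every boundary point. Its coefficient functions solve (2.3) by (2.4). $\square$

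### 6.2. Aharonov–Bohm states in a ball

Let $j_s$ be the first positive zero of the Bessel function $J_s$. For $s\ge0$ it is continuous and increasing in $s$, and $j_s/s\to1$ as $s\to\infty$ [21, Ch. XV].

**Proposition 6.2.** *For every $E\ge j_{M+D/2}^2/(2r_0^2)$, problem (3.1) with $E_-=E_+=E$ has a solution.*

*Proof.* Choose $s\ge M+D/2$ with $j_s=r_0\sqrt{2E}$, and put $\nu=s+1-D/2\ge M+1$. With $\zeta=x_1+ix_2$, consider the multivalued function
$$
\psi(x)=|x|^{-s}J_s(\sqrt{2E}\,|x|)\,\zeta^\nu,
$$
which is a state of Aharonov–Bohm type [22]. Away from $\zeta=0$, each branch solves $H\psi=E\psi$ and vanishes on $\partial\Omega$.

The branches differ by constant phases, so $G_{\alpha\beta}=\partial^\alpha\psi\,\overline{\partial^\beta\psi}$ is single valued. For $|\alpha|+|\beta|\le M$, it is a sum of smooth functions times $\zeta^{\nu-k}\overline\zeta^{\,\nu-l}$ with $k+l\le M$. These factors are homogeneous of degree at least $M+2$, and hence belong to $C^{M+1}$. After normalization, the corresponding coefficient functions satisfy (3.1) away from $\zeta=0$, and everywhere by continuity. $\square$

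The spectrum is discrete. Exactness for all energies up to $\Lambda$ therefore requires $j_{M+D/2}\ge r_0\sqrt{2\Lambda}$, and so
$$
M\ge(1-o(1))\,r_0\sqrt{2\Lambda}\qquad\text{as }\Lambda\to\infty.
$$
Thus (3.2) is optimal up to the constant.

### 6.3. An annulus

In a planar annulus, consider the lowest radial Dirichlet mode $g_\nu(r)e^{i\nu\varphi}$ for each real $\nu\ge0$. Its coefficient functions are smooth and single valued, and after normalization they solve (3.1) at every order. Its energy increases continuously from the ground state energy to infinity with $\nu$. Hence some topological assumption on $\Omega$ is necessary.

## 7. Conclusions

In this paper, a pointwise positivity constraint is shown to close the Hermite moment system of the Wigner eigenvalue problem in any dimension. The truncated problem reproduces the stationary states up to energy $\Lambda$ exactly at order $O(\sqrt\Lambda)$, which is optimal. The higher coefficients are given by a local reconstruction formula.

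The result concerns a bounded domain and a fixed analytic potential. For a confining potential on $\mathbb R^D$, the error of truncating the domain remains, and the whole-space problem is not claimed to be exact at finite order. Singular potentials and spatial discretization are not treated, and no computations are reported. The constant $C_0$ produced by the proof is large, and its best value remains to be determined.

## Appendix A. Proof of Lemma 4.1

We omit the subscript $*$. Expanding the fields in $\mathcal Y$ verifies the identity
$$
(\theta^2+|\nabla\theta|^2)\,\partial_j\partial_l=\theta Y_j\partial_l+\sum_i\big(\theta_iY_{ij}\partial_l+\theta_jY_{il}\partial_i\big)+\theta_j\theta_l\Delta.
$$
Since $\theta^2+|\nabla\theta|^2>0$ on $\overline\Omega$, it follows that
$$
\partial_j\partial_l=\sum_{Y\in\mathcal Y,\,i}c_{Y,i}Y\partial_i+c'\Delta\tag{A.1}
$$
with analytic coefficients.

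A *word* $W$ is a product of letters from $\mathcal Y\cup\{\partial_1,\dots,\partial_D\}$. Let $\ell(W)$ be its length, and let $\nu(W)$ be the number of its letters of the form $\partial_j$. Only finitely many analytic functions $c$ occur below: $V$, the coefficients in (A.1), the products $c'V$, and the coefficients of $Y$ and $[\partial_j,Y]$. Cauchy's inequality on nested complex neighbourhoods of $\overline\Omega$ gives $\sigma_0\ge1$ such that a word of length $r$, applied to any of these functions, is bounded by $\sigma_0^{r+1}r!$.

Fix $k_0\le q-1$ and put $h=1/(2\sigma_0(k_0+1+\mu))$. For a number $\omega\in(0,1]$ to be chosen, let
$$
U_k=\max_{\ell(W)\le k}h^{\ell(W)}\omega^{\nu(W)}\|W\|.
$$
We claim that $U_{k+1}\le CU_k$ for $k<k_0$. Two commutation rules are used, both with constants independent of $\omega$.

*Moving a function.* Let $W=W_1W_2$ have length $1\le r\le k_0+1$. By the product rule,
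$$
h^r\omega^{\nu(W)}\|W_1cW_2-cW_1W_2\|\le\sum_{s\ge1}\binom rs\sigma_0^{s+1}s!\,h^sU_{r-1}\le\sigma_0U_{r-1},\tag{A.2}
$$
because $\sigma_0rh\le\frac12$.

*Moving a derivative.* Interchanging adjacent letters $\partial_j$ and $Y$ in a word $W$ of length $r\le k_0+1$ produces terms $W_1c\,\partial_iW_2$. These have length $r-1$ and the same value of $\nu$. By (A.2), their norm multiplied by $h^r\omega^{\nu(W)}$ is at most $ChU_{r-1}$. Since $rh\le1$, moving one or two letters $\partial_j$ to any positions costs at most $CU_{r-1}$ in this weighted norm.

Now let $\ell(W)=k+1\le k_0$.

*Case $\nu(W)\ge2$.* Move two derivatives to the right end, obtaining $W'\partial_j\partial_l$, and apply (A.1). The words $W'Y\partial_i$ have length $k+1$ and contain one letter $\partial_j$ fewer than $W$. Also $W'c'\Delta=2W'c'V-2W'c'H$. By (A.2), hypothesis (b) and $h\mu\le1$,
$$
h^{k+1}\omega^{\nu(W)}\|W\|\le C\omega U_{k+1}+CU_k.
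$$
Fix $\omega$ so that $C\omega\le\frac12$. From now on, constants may depend on $\omega$.

*Case $\nu(W)\le1$.* Expand the first letter if $\nu(W)=0$, and move the derivative to the left if $\nu(W)=1$. Up to an error $CU_k$, it then suffices to estimate $h^{k+1}\|\partial_jT\|$, where $T$ is a product of $k$ fields in $\mathcal Y$.

Integrate $\sum_j\partial_j(\partial_jT,T)$ over $\Omega$. The boundary term vanishes by (c), so (a) gives
$$
\sum_j\|\partial_jT\|^2\le\Big(\|\Delta T\|+\sum_j\|\partial_jT\|\Big)\|T\|.
$$
The second commutation rule gives $h^{k+2}\|\Delta T-T\Delta\|\le CU_{k+1}$. Writing $T\Delta=2TV-2TH$ gives $h^{k+2}\|T\Delta\|\le CU_k$. Hence $h^{k+1}\|\partial_jT\|\le C(U_kU_{k+1})^{1/2}$.

Combining the two cases,
$$
U_{k+1}\le\tfrac12U_{k+1}+CU_k+C(U_kU_{k+1})^{1/2},
$$
which proves the claim. Since $U_0=\|1\|$, the choice $k_0=k=|\alpha|\le q-1$ yields
$$
\|\partial^\alpha\|\le C^k(k+\mu)^k\|1\|\le(Ce)^kk!\,e^\mu\|1\|.\tag{A.3}
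$$

For the pointwise bound, let $|\alpha|\le q-D-1$ and put $\Theta_r=\big(\sum_{|\beta|\le r}|\partial^{\alpha+\beta}|^2\big)^{1/2}$ for $r\le D$. By (a), $\Theta_r$ is Lipschitz for $r<D$, with $|\nabla\Theta_r|\le C\Theta_{r+1}$. Let $p_r=2D/r$, with $p_0=\infty$. The Sobolev embeddings $W^{1,p_{r+1}}(\Omega)\subset L^{p_r}(\Omega)$ give $\sup\Theta_0\le C\|\Theta_D\|_{L^2}$. The lemma follows from (A.3) and $(k+D)!\le2^{k+D}k!\,D!$. $\square$

## Appendix B. Proofs of the continuation lemmas

### B.1. Proof of Lemma 4.2

Choose an integer $J\ge6\sigma$, and put $\tau=1/J$, $t_j=j\tau$ and $n_j=\lfloor3^{-j}n\rfloor$. Let $T_j$ be the Taylor polynomial of $w$ of degree $n_j$ at $t_j$. Set $p_0=T_0$, and let $p_{j+1}$ be the Taylor polynomial of $p_j$ of degree $n_{j+1}$ at $t_{j+1}$. Then
$$
p_J(1)=\sum_{k\le n}c_k\frac{w^{(k)}(0)}{k!}
$$
with real $c_k$ independent of $w$.

Define the errors
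$$
d_j=\sum_{k\le n_j}\big|(p_j-w)^{(k)}(t_j)\big|\frac{(2\tau)^k}{k!},\qquad\text{so that }d_0=0.
$$
To estimate $d_{j+1}$, write $p_j-w=(p_j-T_j)+(T_j-w)$. The binomial formula gives
$$
\sum_k\big|(p_j-T_j)^{(k)}(t_{j+1})\big|\frac{\tau^k}{k!}\le d_j,
$$
so the first part contributes at most $2^{n_{j+1}}d_j$. By Taylor's theorem with $r=n_j+1$, the second part contributes at most
$$
\sigma^r\sum_k\binom rk\tau^{r-k}(2\tau)^k\le(3\sigma\tau)^r\le2^{-r}.
$$
Thus $d_{j+1}\le2^{n_{j+1}}d_j+2^{-n_j-1}$. Since $n_j+1\ge3^{-j}n$ and $\sum_{l>j}n_l\le3^{-j}n/2$,
$$
|p_J(1)-w(1)|\le d_J\le J\,2^{-3^{-J}n}.
$$
This proves the case $i=0$ with $\kappa=3^{-J}\log2$. For $i=1,2$, apply it to $t^iw(t)/4$, which satisfies the same derivative bounds. $\square$

### B.2. Proof of Lemma 4.3

Suppose first that $\mathbf G_m$ is positive definite. Let $\mathcal P$ be the space of constant-coefficient operators of order at most $m$, with inner product $g_t(A,B)=\langle A,B\rangle(x_t)$. Write $\mathcal P=\mathcal P_0\oplus\mathcal P_1$, where $\mathcal P_0$ is spanned by the derivatives of order less than $m$ and $\mathcal P_1$ by those of order $m$.

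Define a linear map $\Gamma_t$ on $\mathcal P$ as follows. For $B\in\mathcal P_0$, set $\Gamma_tB=XB$. For $B\in\mathcal P_1$, determine $\Gamma_tB$ by
$$
g_t(A,\Gamma_tB)=\begin{cases}\dot g_t(A,B)-g_t(XA,B),&A\in\mathcal P_0,\\[2pt]\frac12\dot g_t(A,B),&A\in\mathcal P_1.\end{cases}
$$
This map is continuous in $t$. By construction, and by (2.5) when both arguments lie in $\mathcal P_0$,
$$
\dot g_t(A,B)=g_t(\Gamma_tA,B)+g_t(A,\Gamma_tB),\qquad A,B\in\mathcal P.\tag{B.1}
$$

Solve $U'=U\Gamma_t$, where $U(0)$ is an isometry from $(\mathcal P,g_0)$ onto $\mathbb C^{\dim\mathcal P}$. The form $(U(t)A,U(t)B)$ solves the linear equation (B.1) with initial value $g_0$, so it equals $g_t$. The functions $\xi_\alpha=U\partial^\alpha$ therefore have the required inner products, and
$$
\xi_\alpha'=\sum_j(z_j-x_j)\,\xi_{\alpha+e_j},\qquad|\alpha|<m.
$$
The formula for $\xi_A'$ follows by the product rule.

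In the general case, add $\delta\sum_{|\gamma|\le m}(\partial^\alpha x^\gamma)(\partial^\beta x^\gamma)$ to $G_{\alpha\beta}$, with $0<\delta\le1$. This preserves (2.5) and makes the matrix positive definite. The resulting functions $\xi_\alpha$ with $|\alpha|\le m-1$ are bounded and Lipschitz, uniformly in $\delta$. By the Arzelà–Ascoli theorem, they converge uniformly along a sequence $\delta\to0$. The inner product identities pass to the limit, as do the differential equations for $|\alpha|\le m-2$ in integrated form. $\square$
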